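\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{Lip^{n}_{\omega}}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{coro}{\bf Corollary}
\newtheorem{lem}{\bf Lemma}

\begin{document}
\title[Closed ideals in big Lipschitz algebras]{Closed ideals in big Lipschitz algebras of analytic functions with an arbitrary modulus of continuity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every modulus of continuity and every order of smoothness, we find the smallest closed ideal with given hull and inner factor in the big Lipschitz algebra of analytic functions on the disk. We then describe all the closed ideals of these algebras.
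\end{abstract}

\maketitle

\section{\bf Introduction.}

Let $\D$ be the open unit disk, $\T$ the unit circle, $\cH^\infty$ the algebra of bounded analytic functions on $\D$ and $\cA(\D)$ the disk algebra. By the theorem of Beurling and Rudin \cite{Hof,Rud}, a nonzero closed ideal $\cI$ of $\cA(\D)$ is determined by its hull
$$E_\cI:=\{\xi\in\T\ :\ f(\xi)=0\text{ for all }f\in\cI\}$$
and its inner factor $U_\cI$, the greatest inner function dividing all its elements. Similar theorems hold in many separable algebras of smooth analytic functions \cite{Bou,Kor,Mat,Sha,Shi}. In the big Lipschitz algebras, which are not separable, these two invariants no longer determine the ideal.

A {\it modulus of continuity} is a continuous nondecreasing function $\omega\not\equiv0$ on $[0,2]$ such that $\omega(0)=0$ and $\omega(t)/t$ is nonincreasing. We write
$$[f]_Y:=\sup_{x,y\in Y,\ x\neq y}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad Df(e^{i\theta}):=\frac{d}{d\theta}f(e^{i\theta}).$$
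For an integer $n\geq0$, let $\cC$ be the algebra of all $f\in C^n(\T)$ such that
$$\|f\|:=\sum_{k=0}^n\|D^kf\|_\infty+[D^nf]_\T<\infty,$$
and let $\cL:=\cC\cap\cA(\D)$. We omit the index $n$ when $n=0$. By Tamrazov's theorem \cite{Tam} (see also \cite[Appendix A]{Bou}), $Lip_\omega$ is the space of all $f\in\cH^\infty$ with $[f]_\D<\infty$. At each $\xi\in\T$ we consider the seminorm
$$|f|_\xi:=\sum_{k=0}^n|D^kf(\xi)|+\lim_{\delta\to0}\,[D^nf]_{\T\cap B(\xi,\delta)},$$
where $B(\xi,\delta)$ is the open disk of center $\xi$ and radius $\delta$. A closed set $E\subseteq\T$ and an inner function $U$ define the closed ideal
$$\cJ(E,U):=\{f\in\cL\ :\ f/U\in\cH^\infty\text{ and }|f|_\xi=0\text{ for all }\xi\in E\}.$$
We put $\cJ(E):=\cJ(E,1)$. For $n=0$, compactness shows that the condition on $E$ says that $f$ vanishes on $E$ and that its seminorm $[f]$ over the $\delta$-neighborhood of $E$ in $\T$ tends to $0$ with $\delta$. So $\cJ(E,U)$ is then the ideal $\cJ_\omega(E,U)$ of \cite{BZ2}.

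For $n=0$ and $\omega(t)=t^\alpha$, Pedersen \cite{Ped} conjectured that every nonzero closed ideal satisfies
\begin{equation}\label{incl}
\cJ(E_\cI,U_\cI)\subseteq\cI.
\end{equation}
He proved this for countable hulls, after work of Hedenmalm \cite{Hed} on hulls reduced to a point. Bouya and Zarrabi proved the conjecture in \cite{BZ1}. In \cite{BZ2} they obtained \eqref{incl} in $Lip_\omega$ under the condition
\begin{equation}\label{cond}
\omega(t^2)\geq c\,\omega(t),\qquad 0<t\leq1,
\end{equation}
and their later article \cite{BZ3} covers, according to its abstract, a large class of weights. Restrictions on $\omega$ also occur in the separable theory. The closed ideals of the little Lipschitz algebra were described by Shamoyan \cite{Sha} when $\omega(t)=O(t^\alpha)$ for some $\alpha>0$, and by Bouya \cite{Bou} when $\omega(t^\rho)\geq c_\rho\,\omega(t)^\rho$ for all $1\leq\rho\leq2$.

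A modulus of continuity may violate all these conditions. Let $\varepsilon_0=1$, $t_k=e^{-1/\varepsilon_k}$, $\varepsilon_{k+1}=\varepsilon_kt_k$ and $\omega(t)=\sup_k\varepsilon_k\min\{1,t/t_k\}$. Then $\omega(t_k)=1/\log(1/t_k)$ and $\omega(t_k^2)=t_k\,\omega(t_k)$, so $\omega(t^2)$ does not dominate any power of $\omega(t)$. Our first result is that no condition is needed.

\begin{thm}\label{main1}
Let $\omega$ be any modulus of continuity and let $n\geq0$. Then every nonzero closed ideal $\cI$ of $\cL$ contains $\cJ(E_\cI,U_\cI)$.
\end{thm}

We denote by $\sigma(U):=\{\lambda\in\overline\D:\liminf_{z\to\lambda}|U(z)|=0\}$ the spectrum of an inner function $U$ and by $d(\zeta,Z)$ the distance from $\zeta$ to a set $Z$. We also put $\Omega(t):=t^n\omega(t)$.

\begin{coro}\label{cor1}
Let $U$ be inner and let $E\subseteq\T$ be a closed set containing $\sigma(U)\cap\T$, with $Z:=\sigma(U)\cup E\neq\emptyset$. There is a nonzero closed ideal of $\cL$ with hull $E$ and inner factor $U$ if and only if
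\begin{equation}\label{log}
\int_\T\log\Omega\big(d(\zeta,Z)\big)|d\zeta|>-\infty.
\end{equation}
In this case $\cJ(E,U)$ is the smallest such ideal, and it is principal.
\end{coro}

Here \eqref{log} is the known condition for zero sets, which for $n=0$ and arbitrary $\omega$ is due to Shirokov \cite[Chapter III]{Shi}. For $n=0$ and under \eqref{cond}, the last assertion is in \cite{BZ2}.

Theorem \ref{main1} bounds a closed ideal from below. Our second result determines it.

\begin{thm}\label{main2}
Let $\omega$ be any modulus of continuity, let $n\geq0$ and let $\cI$ be a nonzero closed ideal of $\cL$. A function $g\in\cL$ belongs to $\cI$ if and only if
\begin{equation}\label{local}
g/U_\cI\in\cH^\infty\qquad\text{and}\qquad\inf_{f\in\cI}|g-f|_\xi=0\quad\text{for every }\xi\in E_\cI.
\end{equation}
\end{thm}

For fixed $\xi$, the second condition defines a proper closed ideal containing $(z-\xi)^{n+2}$, hence a primary ideal. Thus $\cI$ is the intersection of $U_\cI\cH^\infty$ with a family of primary ideals. This is an analytic counterpart of the theorems of Whitney \cite{Whi} for differentiable functions and of Waelbroeck \cite{Wae} for Lipschitz functions; see also \cite{She}. For $n=0$ it has a simple dual form. Recall that a bounded point derivation at $\xi$ is a continuous linear functional $\partial$ such that $\partial(fh)=f(\xi)\partial h+h(\xi)\partial f$.

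\begin{coro}\label{cor2}
For any $\omega$, the nonzero closed ideals of $Lip_\omega$ are exactly the nonzero spaces of the form
$$\{g\in Lip_\omega\ :\ g/U\in\cH^\infty,\quad g_{|E}\equiv0,\quad \partial g=0\text{ for all }\partial\in\mathcal D\},$$
where $U$ is inner, $E\subseteq\T$ is closed and $\mathcal D$ is a set of bounded point derivations at points of $E$.
\end{coro}

When $\omega(t)/t\to\infty$ as $t\to0$, the little algebra $lip^n_\omega$ consists of the $f\in\cL$ such that $|D^nf(x)-D^nf(y)|=o(\omega(|x-y|))$ as $|x-y|\to0$. For a nonzero ideal $\cI$ of $\cL$ or of $lip^n_\omega$, let $E^k_\cI$ be the set of points of $\T$ where $f,Df,\dots,D^kf$ vanish for all $f\in\cI$. The ideal is {\it standard} if it contains every $g$ in the algebra such that $g/U_\cI\in\cH^\infty$ and $D^kg=0$ on $E^k_\cI$ for $0\leq k\leq n$.

\begin{coro}\label{cor3}
Let $\omega$ be any modulus of continuity and let $n\geq0$.
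\begin{itemize}
\item[$(i)$] A nonzero ideal of $\cL$ which contains the pointwise limits on $\T$ of its norm bounded sequences is standard.
\item[$(ii)$] If $\omega(t)/t\to\infty$ as $t\to0$, every nonzero closed ideal of $lip^n_\omega$ is standard.
\end{itemize}
\end{coro}

For $n\geq1$, assertion $(ii)$ is due to Shamoyan \cite{Sha}. For $n=0$ it removes the hypotheses of \cite{Bou} and \cite{Sha}.

Like \cite{Bou,BZ2}, we follow Korenblum \cite{Kor} and split a function of the ideal into a factor living near the hull and a factor living away from it. At distance $d$ from the hull, the immediate bound for the derivative of such a factor, off the set where it lives, is $d^{-2}$. This is why $\omega(t^2)$ appears in those papers. We recover the bound $d^{-1}$ by multiplying by an outer function which is close to $1$.

Call a nonempty compact set $Z\subseteq\overline\D$ {\it admissible} if $Z\cap\T$ has length zero. When $Z$ is fixed, we write $d(\zeta):=d(\zeta,Z)$. For $\zeta\in\T\setminus Z$ and a finite positive measure $\mu$ on $\overline\D$, we set
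$$\Delta_\zeta:=\{\xi\in\T\ :\ |\xi-\zeta|\leq d(\zeta)/2\},\qquad M_\mu(\zeta):=\sup_{r\geq d(\zeta)}\frac{\mu(B(\zeta,r))}{r}.$$

\begin{thm}\label{main3}
Let $Z$ be admissible, let $\mu$ be a finite positive measure on $\overline\D$ and let $v\geq0$ be an integrable function on $\T$. There is an outer function $\Phi=\Phi[Z,\mu,v]$ with $\|\Phi\|_\infty\leq1$, analytic and zero free in a neighborhood of $\overline\D\setminus(Z\cap\T)$, such that for all $\zeta\in\T\setminus Z$ and $k\geq0$,
\begin{align}
|D^k\Phi(\zeta)|&\leq \frac{c_k}{d(\zeta)^{k}}\exp\Big(-\sqrt{M_\mu(\zeta)}-\inf_{\Delta_\zeta}v\Big),\label{phi1}\\
|1-\Phi(\zeta)|&\leq c\,\frac{m+\sqrt m}{d(\zeta)},\qquad\text{where } m:=\|\mu\|+\|v\|_1.\label{phi2}
\end{align}
The constant $c$ is absolute and $c_k$ depends only on $k$.
\end{thm}

The proof rests on the fact, due to Coifman and Rochberg \cite{CR}, that the square root of a maximal function is an $A_1$ weight. Theorem \ref{main3} also allows us to do without the F-property of $\cL$.

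In section \ref{s2} we deduce Theorem \ref{main1} and Corollary \ref{cor1} from two propositions. These are proved in sections \ref{s4} and \ref{s5}, using the lemmas of section \ref{s3}. Section \ref{s6} contains the proofs of Theorem \ref{main2} and of Corollaries \ref{cor2} and \ref{cor3}. Theorem \ref{main3} is proved in section \ref{s7}, which relies on none of the other results.

\section{\bf Proofs of Theorem \ref{main1} and Corollary \ref{cor1}.}\label{s2}

From now on $n$ and $\omega$ are fixed, and $X\lesssim Y$ means that $X\leq cY$ with $c$ depending only on $n$ and $\omega$. We will often use that $\omega(s)\leq\lambda\omega(t)$ if $s\leq\lambda t$ and $\lambda\geq1$, and that $t\lesssim\omega(t)$. In particular $C^{n+1}(\T)$ embeds continuously in $\cC$, and $\|fh\|\lesssim\|f\|\|h\|$. A function of $\cH^\infty$ whose boundary values agree almost everywhere with an element of $\cC$ belongs to $\cL$.

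The algebra $\cL$ contains the polynomials, and it contains $1/f$ whenever $f\in\cL$ has no zero in $\overline\D$. Its characters are therefore bounded for the supremum norm, and they are the evaluations at points of $\overline\D$.

A function $f\in\cC$ is {\it flat} on a set if $f,Df,\dots,D^nf$ vanish there. We write $|f|_E:=\sup_{\xi\in E}|f|_\xi$. The function $\xi\mapsto|f|_\xi$ is upper semicontinuous, and for $f,h\in\cC$,
\begin{equation}\label{prod}
|fh|_\xi\lesssim\|f\|\,|h|_\xi,\qquad\text{and}\qquad |fh|_\xi\leq|f(\xi)|\,|h|_\xi\quad\text{if $h$ is flat at $\xi$}.
\end{equation}
Indeed, $L(u):=\lim_{\delta\to0}[u]_{\T\cap B(\xi,\delta)}$ satisfies $L(u_1u_2)\leq|u_1(\xi)|L(u_2)+|u_2(\xi)|L(u_1)$, and $L(u)\lesssim|Du(\xi)|$ for $u\in C^1(\T)$. So \eqref{prod} follows from Leibniz's rule.

The following propositions are proved in sections \ref{s4} and \ref{s5}.

\begin{prop}\label{pA}
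Let $Z\subseteq\overline\D$ be a nonempty compact set satisfying \eqref{log}, and let $E:=Z\cap\T$.
\begin{itemize}
\item[$(i)$] If $U$ is inner and $\sigma(U)\subseteq Z$, there is an outer function $\Psi\in\cJ(E)$, with zero set $E$, such that $\Psi U\in\cJ(E,U)$ and $\Psi f/U\in\cL$ for every $f\in\cL\cap U\cH^\infty$.
\item[$(ii)$] If $Z=E$, there are functions $\Phi_j\in\cJ(E)$, tending pointwise to $1$ on $\T\setminus E$, such that every $g\in\cL$ which is flat on $E$ satisfies
$$\sup_j\|g\Phi_j\|\lesssim\|g\|\qquad\text{and}\qquad\limsup_{j\to\infty}\|g-g\Phi_j\|\lesssim|g|_E.$$
\end{itemize}
\end{prop}

\begin{prop}\label{pB}
If $\cI$ is a nonzero closed ideal of $\cL$ with $U_\cI=1$, then $\cJ(E_\cI)\subseteq\cI$.
\end{prop}

Proposition \ref{pA} applies to every nonempty compact set $Z$ on which some nonzero $f\in\cL$ vanishes. Indeed, $|f|^{n+1}\leq C\,\Omega(d(\cdot,Z))$ on $\T$: for $n=0$ because $[f]_\D<\infty$, and for $n\geq1$ because $f'$ is bounded and $t\lesssim\omega(t)$. Since $\log|f|$ is integrable, \eqref{log} follows.

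\subsection*{\it Proof of Theorem \ref{main1}}
Put $E=E_\cI$, $U=U_\cI$ and $Z=\sigma(U)\cup E$. Each $f\in\cI$ vanishes on $Z$, since $|f|\leq\|f\|_\infty|U|$ in $\D$. For $g\in\cL\cap U\cH^\infty$ we consider, as in \cite{Bou}, the closed ideal
$$\cI_g:=\{h\in\cL\ :\ gh\in\cI\}\supseteq\cI.$$
Its inner factor is $1$. This is clear if $Z=\emptyset$. Otherwise let $\Psi$ be given by Proposition \ref{pA}$(i)$. For $f\in\cI$ we have $g\,(\Psi f/U)=(\Psi g/U)f\in\cI$. So $\cI_g$ contains the functions $\Psi f/U$, $f\in\cI$, which have no nonconstant common inner divisor. Proposition \ref{pB} now gives
\begin{equation}\label{key}
g\,\cJ(K)\subseteq\cI\qquad\text{for all }g\in\cL\cap U\cH^\infty\text{ and all closed sets }K\supseteq E_{\cI_g}.
\end{equation}
We may always take $K=E$ in \eqref{key}.

Let $g\in\cJ(E,U)$. If $E=\emptyset$, then $1\in\cJ(E)$ and so $g\in\cI$. If $E\neq\emptyset$, take the functions $\Phi_j$ of Proposition \ref{pA}$(ii)$ for the set $E$. Then $g\Phi_j\in\cI$ by \eqref{key}, and $g\Phi_j\to g$ because $|g|_E=0$. Hence $g\in\cI$. \qed

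\subsection*{\it Proof of Corollary \ref{cor1}}
The functions of an ideal with hull $E$ and inner factor $U$ vanish on $Z$, so \eqref{log} is necessary. Conversely, assume \eqref{log} and take $\Psi$ from Proposition \ref{pA}$(i)$. The closed ideal generated by $\Psi U$ lies in $\cJ(E,U)$, and it has hull $E$ and inner factor $U$. By Theorem \ref{main1} it equals $\cJ(E,U)$, and it is contained in every closed ideal with this hull and this inner factor. \qed

\section{\bf Approximation Lemmas.}\label{s3}

Let $Z$ be admissible. For $\zeta\in\T\setminus Z$, the set $\Delta_\zeta$ is an arc of length between $d(\zeta)$ and $\pi d(\zeta)/3$, and
\begin{equation}\label{whit}
d(\zeta)/2\leq d(\xi)\leq 3d(\zeta)/2,\qquad \xi\in\Delta_\zeta.
\end{equation}
Functions defined on $\T\setminus Z$ are extended by $0$ to $Z\cap\T$. For $h\in C^n(\T\setminus Z)$ we set
$$q_\zeta(h):=\max_{0\leq k\leq n}\frac{d(\zeta)^k}{\Omega(d(\zeta))}\sup_{\Delta_\zeta}|D^kh|+[D^nh]_{\Delta_\zeta},\qquad\zeta\in\T\setminus Z.$$

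\begin{lem}\label{glue}
Let $h\in C^n(\T\setminus Z)$.
\begin{itemize}
\item[$(i)$] If $\sup_\zeta q_\zeta(h)<\infty$, then $h\in\cC$ and $\|h\|\lesssim\sup_\zeta q_\zeta(h)$. If in addition $q_\zeta(h)\to0$ as $d(\zeta)\to0$, then $|h|_\xi=0$ for all $\xi\in Z\cap\T$.
\item[$(ii)$] If $s\in C^{n+1}(\T\setminus Z)$, then $q_\zeta(sh)\lesssim q_\zeta(h)\max\limits_{0\leq k\leq n+1}d(\zeta)^k\sup\limits_{\Delta_\zeta}|D^ks|$.
\item[$(iii)$] If $Z=E\subseteq\T$ and $h\in\cC$ is flat on $E$, then
$$\sup_\zeta q_\zeta(h)\lesssim\|h\|\qquad\text{and}\qquad\limsup_{d(\zeta)\to0}q_\zeta(h)\lesssim|h|_E.$$
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ We have $D^kh=O(d^{n-k}\omega(d))$ for $k\leq n$. So these functions, extended by $0$, are continuous on $\T$, and for $k<n$ they have derivative $0$ at each point of $Z\cap\T$. Hence $h\in C^n(\T)$, and $h,\dots,D^nh$ vanish on $Z\cap\T$. Put $q_x(h):=0$ for $x\in Z\cap\T$. Let $x,y\in\T$ be distinct. Either $|x-y|\leq d(x)/2$ and $y\in\Delta_x$, or $d(x)\leq2|x-y|$ and $d(y)\leq3|x-y|$. In the second case we bound $|D^nh(x)|$ and $|D^nh(y)|$ separately. In both cases
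$$|D^nh(x)-D^nh(y)|\leq5\max\{q_x(h),q_y(h)\}\,\omega(|x-y|),$$
which gives both assertions.

$(ii)$ Let $A$ be the right-hand side and $d=d(\zeta)$. By Leibniz's rule, $|D^k(sh)|\lesssim A\,\Omega(d)d^{-k}$ on $\Delta_\zeta$ for $k\leq n$. Moreover $D^n(sh)=sD^nh+R$, where $R$ is of class $C^1$ and $|DR|\lesssim A\,\omega(d)/d$ on $\Delta_\zeta$. For $x,y\in\Delta_\zeta$ we obtain
$$|D^n(sh)(x)-D^n(sh)(y)|\lesssim A\,\omega(|x-y|)+A\,\frac{\omega(d)}{d}|x-y|\leq2A\,\omega(|x-y|),$$
because $|x-y|\leq d$.

$(iii)$ Let $\xi\in E$ be a point nearest to $\zeta$. Integrating $D^nh$ repeatedly from $\xi$ gives $q_\zeta(h)\lesssim[D^nh]_{\T\cap B(\xi,2d(\zeta))}$. This proves the first estimate. The second follows because, along any sequence with $d(\zeta)\to0$, a subsequence of the points $\xi$ converges in $E$.
\end{proof}

We say that $s\in C^{n+2}(\T\setminus Z)$ is {\it tame} if
$$N(s):=\max_{0\leq k\leq n+2}\ \sup_{\T\setminus Z}d^k|D^ks|<\infty.$$
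A sequence $s_j$ {\it converges tamely} to a tame function $s$ if $\sup_jN(s_j)<\infty$ and $s_j\to s$ pointwise on $\T\setminus Z$.

\begin{lem}\label{tame}
Suppose that $Z=E\subseteq\T$. Let $g\in\cC$ be flat on $E$ and let $s$ be tame. Then $gs\in\cC$ and $\|gs\|\lesssim N(s)\|g\|$. If $s_j\to s$ tamely, then
$$\limsup_{j\to\infty}\|gs_j-gs\|\lesssim|g|_E\,\sup_jN(s_j-s).$$
If $|g|_E=0$, then $|gs|_E=0$ and $gs_j\to gs$ in norm.
\end{lem}

\begin{proof}
By Lemma \ref{glue}$(ii)$ and \eqref{whit}, $q_\zeta(gs)\lesssim N(s)q_\zeta(g)$. Parts $(i)$ and $(iii)$ of that lemma give the assertions on $gs$.

By the Arzel\`a--Ascoli theorem, $s_j-s$ and its first $n+1$ derivatives tend to $0$ uniformly on compact subsets of $\T\setminus E$. Hence, for each $\delta>0$, $q_\zeta(gs_j-gs)\to0$ uniformly on $\{d\geq\delta\}$. Therefore
$$\limsup_{j\to\infty}\|gs_j-gs\|\lesssim\sup_jN(s_j-s)\sup_{0<d(\zeta)<\delta}q_\zeta(g).$$
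We let $\delta\to0$ and apply Lemma \ref{glue}$(iii)$.
\end{proof}

We call $f\in\cH^\infty$ {\it normalized} if
$$f(z)=\prod_ab_a(z)\,\exp\Big\{-\frac12\int_\T\frac{\xi+z}{\xi-z}\,d\tau(\xi)\Big\},$$
where $a$ runs over a Blaschke sequence, $b_a(z)=\frac{|a|}{a}\frac{a-z}{1-\overline az}$, $b_0(z)=z$, and $\tau$ is a finite positive measure, not necessarily singular. By the canonical factorization, every nonzero function in $\cH^\infty$ has a normalized constant multiple. We set
$$\nu_f:=\sum_a(1-|a|^2)\delta_a+\tau.$$
For a Borel set $X\subseteq\overline\D$, let $f_X$ be the normalized function whose measure is $\nu_f|_X$. Thus $f=f_Xf_{\overline\D\setminus X}$.

We will use the following inequality, valid for any positive measure $\lambda$, $r>0$ and $k\geq1$. It is obtained by summing over $B(\zeta,r)$ and the dyadic annuli around it:
\begin{equation}\label{dyadic}
\int\frac{d\lambda(a)}{(r+|\zeta-a|)^{k+1}}\leq\frac{5}{r^k}\,\sup_{t\geq r}\frac{\lambda(B(\zeta,t))}{t}.
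\end{equation}

\begin{lem}\label{factor}
Let $f$ be normalized, and let $\zeta\in\T$ and $r>0$ satisfy $\nu_f(X\cap B(\zeta,r))=0$. Then $f_X$ is analytic near $\zeta$, $|f_X(\zeta)|=1$, and
\begin{align}
|1-f_X(\zeta)|&\leq2\nu_f(X)/r,\label{f0}\\
|D^k(f_X^{\pm1})(\zeta)|&\lesssim r^{-k}\Big(1+\sup_{t\geq r}\frac{\nu_f(X\cap B(\zeta,t))}{t}\Big)^k,\qquad k\leq n+2.\label{fk}
\end{align}
\end{lem}

\begin{proof}
The first two assertions are classical \cite{Hof}. All the factors of $f_X(\zeta)$ are unimodular. We have $|1-b_a(\zeta)|\leq2(1-|a|)/|\zeta-a|$, and the exponential factor differs from $1$ by at most $\tau(X)/r$. Summing these bounds gives \eqref{f0}. On $\T$ near $\zeta$,
$$\frac{Df_X(x)}{f_X(x)}=i\int_X\frac{d\nu_f(a)}{|x-a|^2}.$$
Hence $|D^k\log f_X(\zeta)|\lesssim\int_X|\zeta-a|^{-k-1}d\nu_f(a)$ for $1\leq k\leq n+2$. Now \eqref{fk} follows from \eqref{dyadic} and the chain rule.
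\end{proof}

The next lemma takes the place of condition \eqref{cond}.

\begin{lem}\label{damp}
Let $f$ be normalized, $0<\varepsilon\leq1$, $\mu\geq\varepsilon\,\nu_f|_X$ and $\Phi=\Phi[Z,\mu,v]$. If $\zeta\in\T\setminus Z$ and $\nu_f(X\cap B(\zeta,d(\zeta)/2))=0$, then
$$d(\zeta)^k|D^k(\Phi f_X^{\pm1})(\zeta)|\lesssim\varepsilon^{-k}\exp\big(-\inf_{\Delta_\zeta}v\big),\qquad k\leq n+2.$$
\end{lem}

\begin{proof}
Put $M=M_\mu(\zeta)$. For $r=d(\zeta)/2$, the supremum in \eqref{fk} is at most $2M/\varepsilon$. We combine \eqref{fk} and \eqref{phi1} by Leibniz's rule, and use that $(1+2M/\varepsilon)^ke^{-\sqrt M}\lesssim\varepsilon^{-k}$.
\end{proof}

\section{\bf Proof of Proposition \ref{pA}.}\label{s4}

By \eqref{log}, the set $Z$ is admissible and the functions
$$v_\delta:=2\log^+\frac{1}{\Omega(d)}\cdot\mathbf 1_{\{d<\delta\}},\qquad0<\delta\leq1,$$
are integrable, with $\|v_\delta\|_1\to0$ as $\delta\to0$. There is a constant $C_\delta$ such that
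\begin{equation}\label{vd}
\exp\big(-\inf_{\Delta_\zeta}v_\delta\big)\leq C_\delta\,\Omega(d(\zeta))^2,\qquad\zeta\in\T\setminus Z.
\end{equation}
This follows from \eqref{whit} when $d(\zeta)<\delta/2$, and it is trivial otherwise.

Let $U$ be a normalized inner function with $\sigma(U)\subseteq Z$, so that $\nu_U$ is carried by $Z$. Put $\Psi_\delta:=\Phi[Z,\nu_U,v_\delta]$, and let $s$ be any of the functions $\Psi_\delta$, $\Psi_\delta U$, $\Psi_\delta/U$ on $\T\setminus Z$. By \eqref{phi1}, Lemma \ref{damp} and \eqref{vd},
$$d^k|D^ks|\lesssim C_\delta\,\Omega(d)^2,\qquad k\leq n+2.$$
Since $q_\zeta(1)=1/\Omega(d(\zeta))$, Lemma \ref{glue}$(ii)$ gives $q_\zeta(s)\lesssim C_\delta\,\Omega(d(\zeta))$. By Lemma \ref{glue}$(i)$, $s\in\cC$ and $|s|_\xi=0$ on $E$. Thus $\Psi_\delta\in\cJ(E)$ and $\Psi_\delta U\in\cJ(E,U)$. If $f\in\cL\cap U\cH^\infty$, then $\Psi_\delta f/U$ lies in $\cH^\infty$ and has boundary values in $\cC$. This proves $(i)$ with $\Psi=\Psi_1$.

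For $(ii)$ take $U=1$ and $\Phi_j:=\Psi_{1/j}\in\cJ(E)$. By \eqref{phi1}, $N(\Phi_j)\lesssim1$ uniformly in $j$, and by \eqref{phi2}, $\Phi_j\to1$ pointwise on $\T\setminus E$. Lemma \ref{tame} gives the two estimates. \qed

\section{\bf Proof of Proposition \ref{pB}.}\label{s5}

Let $E=E_\cI$. Since $U_\cI=1$, the common zero set of $\cI$ in $\overline\D$ is $E$. Hence every function of $\cL$ without zeros on $E$ is invertible modulo $\cI$. If $E=\emptyset$, then $\cI=\cL$. We therefore assume $E\neq\emptyset$ and take $Z=E$ in this section.

\subsection{Technical Lemmas}
For $0<\eta<1$, let $\Gamma_\eta$ be the complement in $\T$ of the finitely many components of $\T\setminus E$ of length greater than $\eta$. We take $\eta$ so small that there is at least one such component, and we set
$$X_\eta:=\{t\xi\ :\ \xi\in\Gamma_\eta,\ 1-\eta\leq t\leq1\},\qquad Y_\eta:=\overline\D\setminus X_\eta.$$
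The sets $X_\eta$ decrease to $E$ as $\eta\to0$. Note that for $\zeta,\xi\in\T$ and $0\leq t\leq1$,
\begin{equation}\label{geo}
|t\xi-\zeta|<r\quad\Longrightarrow\quad1-t<r\ \text{ and }\ |\xi-\zeta|<2r.
\end{equation}
The device of shortening the arcs in the next proof comes from Korenblum's method; compare \cite[Lemma 5]{BZ2}.

\begin{lem}\label{cut}
Let $f\in\cI$ be normalized and let $\eta$ be fixed. There is a monic polynomial $p$, with all its zeros in $E$, such that $pf_{X_\eta}\in\cI$.
\end{lem}

\begin{proof}
Let $(a_l,b_l)$ be the components of $\T\setminus\Gamma_\eta$, oriented counterclockwise. For $0\leq\varepsilon<\eta/4$, let $F_\varepsilon$ be the set of all the points $a_le^{i\varepsilon}$ and $b_le^{-i\varepsilon}$, and put
$$\Gamma^\varepsilon:=\T\setminus\bigcup_l(a_le^{i\varepsilon},b_le^{-i\varepsilon}),\qquad p_\varepsilon(z):=\prod_l\big((z-a_le^{i\varepsilon})(z-b_le^{-i\varepsilon})\big)^{2n+5},$$
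$$X^\varepsilon:=\{t\xi\ :\ \xi\in\Gamma^\varepsilon,\ 1-\eta\leq t\leq1\},\qquad Y^\varepsilon:=\overline\D\setminus X^\varepsilon.$$
Let $\zeta\in\T\setminus F_\varepsilon$ and $r=\eta\,d(\zeta,F_\varepsilon)/2$. By \eqref{geo}, the disk $B(\zeta,r)$ misses $X^\varepsilon$ if $\zeta\notin\Gamma^\varepsilon$, and it misses $Y^\varepsilon$ if $\zeta\in\Gamma^\varepsilon$. On $\T\setminus F_\varepsilon$ we define
$$s_\varepsilon:=p_\varepsilon f_{X^\varepsilon}\mathbf 1_{\T\setminus\Gamma^\varepsilon},\qquad t_\varepsilon:=p_\varepsilon f_{Y^\varepsilon}^{-1}\mathbf 1_{\Gamma^\varepsilon}.$$
The supremum in \eqref{fk} is at most $\|\nu_f\|/r$, so
$$|D^ks_\varepsilon(\zeta)|+|D^kt_\varepsilon(\zeta)|\leq C\,d(\zeta,F_\varepsilon)^{2n+5-2k},\qquad k\leq n+2,$$
with $C$ independent of $\varepsilon$ and $\zeta$. Extended by $0$ to $F_\varepsilon$, these functions thus form a bounded family in $C^{n+2}(\T)$. Since
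\begin{equation}\label{split}
p_\varepsilon f_{X^\varepsilon}=s_\varepsilon+f\,t_\varepsilon\qquad\text{a.e. on }\T,
\end{equation}
we have $p_\varepsilon f_{X^\varepsilon}\in\cL$. Exchanging the roles of $X^\varepsilon$ and $Y^\varepsilon$ gives $p_\varepsilon f_{Y^\varepsilon}\in\cL$. The product of these two functions is $p_\varepsilon^2f\in\cI$. For $\varepsilon>0$ the set $E$ lies in $\Gamma^\varepsilon\setminus F_\varepsilon$, where $|p_\varepsilon f_{Y^\varepsilon}|=|p_\varepsilon|>0$. So $p_\varepsilon f_{Y^\varepsilon}$ is invertible modulo $\cI$, and $p_\varepsilon f_{X^\varepsilon}\in\cI$.

As $\varepsilon\to0$, the sets $X^\varepsilon\setminus X^0$ decrease to the empty set, and they eventually miss a fixed neighborhood of any given $\zeta\in\T\setminus F_0$. By \eqref{f0}, $f_{X^\varepsilon\setminus X^0}(\zeta)\to1$. Hence $s_\varepsilon\to s_0$ and $t_\varepsilon\to t_0$ pointwise on $\T\setminus F_0$. By the Arzel\`a--Ascoli theorem the convergence holds in $C^{n+1}(\T)$, and so in $\cC$. Now \eqref{split} shows that $p_0f_{X^0}\in\cI$, and $X^0=X_\eta$.
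\end{proof}

As $E$ has length zero, $f_E$ is the part of the singular inner factor of $f$ carried by $E$.

\begin{lem}\label{sing}
Let $f\in\cI$ be normalized, let $0<\varepsilon\leq1$ and let $\Phi:=\Phi[E,\ \nu_f|_E+\varepsilon\nu_f,\ 0]$. Then $N(\Phi f_E)\lesssim1$, and $g\Phi f_E\in\cI$ for every $g\in\cJ(E)$.
\end{lem}

\begin{proof}
The first assertion is Lemma \ref{damp} with $X=E$ and with $1$ in place of $\varepsilon$.

Let $\zeta\in\T\setminus E$. By \eqref{geo}, the disk $B(\zeta,d(\zeta)/2)$ misses $X_\eta$ if $\zeta\notin\Gamma_\eta$. It misses $Y_\eta$ if $\zeta\in\Gamma_\eta$, because then $d(\zeta)\leq\eta$. Since $\mathbf 1_{\Gamma_\eta}$ is locally constant on $\T\setminus E$, Lemma \ref{damp} shows that
$$s_\eta:=\Phi f_{X_\eta}\mathbf 1_{\T\setminus\Gamma_\eta}\qquad\text{and}\qquad t_\eta:=\Phi f_{Y_\eta}^{-1}\mathbf 1_{\Gamma_\eta}$$
satisfy $N(s_\eta)+N(t_\eta)\lesssim\varepsilon^{-n-2}$, uniformly in $\eta$. Each $\zeta\in\T\setminus E$ lies outside $\Gamma_\eta$ for small $\eta$, and $\nu_f(X_\eta\setminus E)\to0$. So, by \eqref{f0}, $s_\eta\to\Phi f_E$ and $t_\eta\to0$ tamely as $\eta\to0$. Let $g\in\cJ(E)$. By Lemma \ref{tame}, the function
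$$G_\eta:=g\Phi f_{X_\eta}=gs_\eta+fg\,t_\eta$$
belongs to $\cJ(E)$ and tends to $g\Phi f_E$ in norm.

It remains to show that $G_\eta\in\cI$. Let $p(z)=\prod_i(z-\xi_i)$, $\xi_i\in E$, be the polynomial of Lemma \ref{cut}. Since $\Phi$ is tame, $g\Phi\in\cL$, and so $pG_\eta=(g\Phi)(pf_{X_\eta})\in\cI$. Hence $\varphi_\rho G_\eta\in\cI$ for $0<\rho\leq1$, where
$$\varphi_\rho(z):=\prod_i\frac{z-\xi_i}{z-(1+\rho)\xi_i}=\prod_i\Big(1+\frac{\rho\,\xi_i}{z-(1+\rho)\xi_i}\Big).$$
On $\T$ we have $|\zeta-(1+\rho)\xi_i|\geq\max\{\rho,d(\zeta)\}$. It follows that $\varphi_\rho\to1$ tamely as $\rho\to0$. By Lemma \ref{tame}, $\varphi_\rho G_\eta\to G_\eta$ in norm, and so $G_\eta\in\cI$.
\end{proof}

\subsection{Proof of Proposition \ref{pB}}
Since $U_\cI=1$, Beurling's theorem \cite{Hof} shows that $\cI$ is dense in the Hardy space $\cH^2$. Choose nonzero $h_j\in\cI$ tending to $1$ in $\cH^2$, and let $f_j$ be a normalized constant multiple of $h_j$. The inner function $S_j:=(f_j)_E$ divides $h_j$, so
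$$\exp\big(-\nu_{f_j}(E)/2\big)=S_j(0)\geq|h_j(0)|/\|h_j\|_{\cH^2}\longrightarrow1.$$
Thus $\nu_{f_j}(E)\to0$. Choose $0<\varepsilon_j\leq1$ with $\varepsilon_j\|\nu_{f_j}\|\to0$, and let $\Phi_j$ be the function of Lemma \ref{sing} for $f_j$ and $\varepsilon_j$. Then $N(\Phi_jS_j)\lesssim1$ uniformly in $j$. By \eqref{phi2} and \eqref{f0}, $\Phi_jS_j\to1$ pointwise on $\T\setminus E$. For $g\in\cJ(E)$, the functions $g\Phi_jS_j$ lie in $\cI$ by Lemma \ref{sing}, and they tend to $g$ by Lemma \ref{tame}. Hence $g\in\cI$. \qed

\section{\bf Proofs of Theorem \ref{main2} and Corollaries \ref{cor2} and \ref{cor3}.}\label{s6}

\subsection*{\it Proof of Theorem \ref{main2}}
The conditions are clearly necessary. Suppose that $g$ satisfies \eqref{local}. Put $E=E_\cI$ and let $K$ be the set of accumulation points of $E$. The function $g$ and the functions of $\cI$ vanish on $E$. By Rolle's theorem, applied to real and imaginary parts, they are flat on $K$.

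{\it Step 1. We show that $E_{\cI_g}\subseteq K$.} Let $\xi$ be an isolated point of $E$. By Proposition \ref{pA}$(i)$ there is $\psi\in\cJ(E\setminus\{\xi\})$ with $\psi(\xi)\neq0$; we take $\psi=1$ if $E=\{\xi\}$. Let $\Phi_j$ be given by Proposition \ref{pA}$(ii)$ for the set $\{\xi\}$. By \eqref{prod}, $\psi\Phi_j\in\cJ(E)$. Suppose that $f\in\cI$ and that $h:=g-f$ is flat at $\xi$. Then $h\psi\Phi_j\in\cI$ by \eqref{key}, and so
\begin{equation}\label{iso}
\operatorname{dist}(\psi g,\cI)\leq\limsup_{j\to\infty}\|\psi(h-h\Phi_j)\|\lesssim\|\psi\|\,|g-f|_\xi.
\end{equation}

The right-hand side can be made arbitrarily small. Indeed, let $Tu:=(D^ku(\xi))_{k=0}^n$ and choose $f_i\in\cI$ with $|g-f_i|_\xi\to0$. The subspace $T(\cI)$ of $\C^{n+1}$ is closed, so it contains $Tg$. Let $R:T(\cI)\to\cI$ be a linear right inverse of $T$, and put $\tilde f_i:=f_i+RT(g-f_i)\in\cI$. Then $g-\tilde f_i$ is flat at $\xi$, and $|g-\tilde f_i|_\xi\to0$ since $R$ is continuous. Thus \eqref{iso} gives $\psi\in\cI_g$, and $\xi\notin E_{\cI_g}$.

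{\it Step 2. We show that $g\in\cI$.} By Step 1 and \eqref{key}, $g\,\cJ(K)\subseteq\cI$. This finishes the proof if $K=\emptyset$, so assume $K\neq\emptyset$ and fix $\varepsilon>0$. The compact set $K$ is totally disconnected. By \eqref{local} and upper semicontinuity, it can be partitioned into closed sets $K_1,\dots,K_m$ for which there are $f_1,\dots,f_m\in\cI$ with $|g-f_l|_{K_l}\leq\varepsilon$.

Since $\C\setminus K$ is connected, Runge's theorem gives polynomials $P_l$ which are as close as we wish to $\mathbf 1_{K_l}$, uniformly on $K$. Taking $P_m:=1-\sum_{l<m}P_l$, we may assume that $\sum_lP_l=1$. Let $f:=\sum_lP_lf_l\in\cI$ and $h:=g-f=\sum_lP_l(g-f_l)$. For a good enough approximation, \eqref{prod} gives
$$|h|_\xi\leq\sum_l|P_l(\xi)|\,|g-f_l|_\xi\leq2\varepsilon,\qquad\xi\in K.$$
Now let $\Phi_j\in\cJ(K)$ be given by Proposition \ref{pA}$(ii)$ for the set $K$. Then $h\Phi_j=g\Phi_j-f\Phi_j\in\cI$, and hence
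$$\operatorname{dist}(g,\cI)\leq\limsup_{j\to\infty}\|h-h\Phi_j\|\lesssim\varepsilon.$$
As $\varepsilon$ is arbitrary, $g\in\cI$. \qed

\subsection*{\it Proof of Corollary \ref{cor2}}
Each space of the stated form is a closed ideal. Conversely, let $\cI$ be a nonzero closed ideal, and let $g\in Lip_\omega\setminus\cI$ vanish on $E_\cI$ and be divisible by $U_\cI$. It suffices to find a bounded point derivation at a point of $E_\cI$ which annihilates $\cI$ but not $g$.

By Theorem \ref{main2}, $\inf_{f\in\cI}|g-f|_\xi>0$ for some $\xi\in E_\cI$. The Hahn--Banach theorem gives a linear functional $\ell$ with $|\ell(h)|\leq|h|_\xi$ for all $h$, $\ell(\cI)=\{0\}$ and $\ell(g)\neq0$. By \eqref{prod}, $\ell$ annihilates the product of any two functions vanishing at $\xi$. Therefore $\partial h:=\ell(h-h(\xi))$ is the required derivation. \qed

\subsection*{\it Proof of Corollary \ref{cor3}}
$(i)$ Such an ideal $\cI$ is norm closed. Let $g$ satisfy the conditions in the definition of a standard ideal, and let $\xi$ be an isolated point of $E_\cI$. The Taylor polynomials of order $n$ at $\xi$ of the functions of $\cI$ form an ideal of $\C[t]/(t^{n+1})$, which is generated by a power of $t$. So there is $f\in\cI$ such that $h:=g-f$ is flat at $\xi$.

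In Step 1 above, the functions $h\psi\Phi_j\in\cI$ are bounded in norm by Proposition \ref{pA}$(ii)$, and they tend pointwise to $h\psi$. Hence $\psi g\in\cI$, and again $g\,\cJ(K)\subseteq\cI$. If $K\neq\emptyset$, the functions $g\Phi_j\in\cI$ of Step 2 are bounded in norm and tend pointwise to $g$. In all cases $g\in\cI$.

$(ii)$ Let $\cI$ be a nonzero closed ideal of $lip^n_\omega$, and let $\cI^\perp$ be its annihilator in the dual of $lip^n_\omega$. The map
$$f\longmapsto\Big(f,Df,\dots,D^nf,\ \frac{D^nf(x)-D^nf(y)}{\omega(|x-y|)}\Big)$$
embeds $lip^n_\omega$ in $C(\T)^{n+1}\oplus C_0(\{(x,y)\in\T^2:x\neq y\})$. So each $\ell\in\cI^\perp$ is given by integration against finite measures. We fix such measures, and the same formula extends $\ell$ to a functional $\tilde\ell$ on $\cL$. A norm bounded pointwise convergent sequence in $\cL$ converges in $C^n(\T)$. By dominated convergence, $\tilde\ell$ is continuous along such sequences. Hence the ideal
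$$\tilde\cI:=\{h\in\cL\ :\ \tilde\ell(hu)=0\text{ for all }u\in\cL\text{ and }\ell\in\cI^\perp\}$$
contains the pointwise limits of its bounded sequences. It contains $\cI$, since the Fej\'er means of any $u\in\cL$ are polynomials, bounded in norm, which tend pointwise to $u$. By $(i)$, $\tilde\cI$ is standard. If $g\in lip^n_\omega$ satisfies the standard conditions for $\cI$, it also satisfies those for the larger ideal $\tilde\cI$. So $g\in\tilde\cI$ and $\ell(g)=0$ for all $\ell\in\cI^\perp$. Therefore $g\in\cI$. \qed

\section{\bf Proof of Theorem \ref{main3}.}\label{s7}

In this section $c$ denotes absolute constants and $c_k$ constants depending only on $k$. The length of a set $Y\subseteq\T$ is $|Y|$, and $\|u\|_1=\int_\T|u(\xi)||d\xi|$.

\subsection{A property of the maximal function}
Part $(iii)$ of the next lemma is the theorem of Coifman and Rochberg \cite{CR} for our truncated maximal function. We include the usual argument.

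\begin{lem}\label{CR}
Let $\nu$ be a finite positive measure on $\overline\D$, let $w:=\sqrt{M_\nu}$ and let $\zeta\in\T\setminus Z$. Then
\begin{itemize}
\item[$(i)$] $w(\xi)\geq\frac23w(\zeta)$ for all $\xi\in\Delta_\zeta$;
\item[$(ii)$] $\|w\|_1\leq c\sqrt{\|\nu\|}$;
\item[$(iii)$] $\displaystyle\int_{\T\cap B(\zeta,r)}w(\xi)|d\xi|\leq c\,r\,w(\zeta)$ for all $r\geq d(\zeta)$.
\end{itemize}
\end{lem}

\begin{proof}
The function $w$ is finite and lower semicontinuous on $\T\setminus Z$. If $\xi\in\Delta_\zeta$ and $r\geq d(\zeta)$, then $B(\zeta,r)\subseteq B(\xi,3r/2)$ and $3r/2\geq d(\xi)$. So $M_\nu(\zeta)\leq\frac32M_\nu(\xi)$, which gives $(i)$.

For a finite positive measure $\lambda$ on $\overline\D$ and $\xi\in\T$, let $\lambda^*(\xi):=\sup_{t>0}\lambda(B(\xi,t))/t$. Since $|\T\cap B(\xi,t)|\leq\pi t$, the Vitali covering lemma gives $|\{\lambda^*>s\}|\leq c\|\lambda\|/s$. Hence, for every measurable $Y\subseteq\T$,
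\begin{equation}\label{kolm}
\int_Y\sqrt{\lambda^*(\xi)}\,|d\xi|\leq\int_0^\infty\min\{|Y|,\ c\|\lambda\|s^{-2}\}\,ds\leq c\sqrt{|Y|\,\|\lambda\|}.
\end{equation}
As $M_\nu\leq\nu^*$, this gives $(ii)$.

For $(iii)$, let $Y=\T\cap B(\zeta,r)$, $\nu_1=\nu|_{B(\zeta,2r)}$ and $\nu_2=\nu-\nu_1$. Since $\|\nu_1\|\leq2r\,w(\zeta)^2$, the integral of $\sqrt{\nu_1^*}$ over $Y$ is at most $c\,r\,w(\zeta)$, by \eqref{kolm}. If $\xi\in Y$ and $\nu_2(B(\xi,t))>0$, then $t>r$ and $B(\xi,t)\subseteq B(\zeta,2t)$. So $\nu_2^*\leq2w(\zeta)^2$ on $Y$. We conclude with $w\leq\sqrt{\nu_1^*}+\sqrt{\nu_2^*}$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Let $\nu:=\mu+v\,|d\xi|$, $w:=\sqrt{M_\nu}$ and $u:=v+3w$. By Lemma \ref{CR}$(ii)$, $\|u\|_1\leq c(m+\sqrt m)$. As in the usual constructions of outer functions vanishing on a given set (see for instance \cite[Lemma 6.1]{Lim}), we place poles outside the disk. We set $\xi^*:=(1+d(\xi))\xi$ and
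$$H(z):=\int_{\T\setminus Z}\frac{\xi^*+z}{\xi^*-z}\,u(\xi)|d\xi|,\qquad\Phi:=e^{-4H}.$$
The function $H$ is analytic off the compact set $\{\xi^*:\xi\in\T\}$, which meets $\overline\D$ exactly in $Z\cap\T$. The real part of the kernel is $(|\xi^*|^2-|z|^2)/|\xi^*-z|^2$. It is positive for $z\in\overline\D$, and its mean over $z\in\T$ is $1$. So $|\Phi|\leq1$, and by Tonelli's theorem the mean of $\log|\Phi|$ over $\T$ is $-4\|u\|_1=\log|\Phi(0)|$. Hence $\Phi$ is outer.

Fix $\zeta\in\T\setminus Z$ and write $d=d(\zeta)$. We have $|\xi^*-\zeta|\geq\max\{d(\xi),|\xi-\zeta|\}$ and $d\leq d(\xi)+|\xi-\zeta|$. Therefore
\begin{equation}\label{pole}
\tfrac13\big(d+|\xi-\zeta|\big)\leq|\xi^*-\zeta|\leq4,\qquad\xi\in\T.
\end{equation}
Since $\operatorname{Re}H(\zeta)\geq0$, we get $|1-\Phi(\zeta)|\leq4|H(\zeta)|\leq c\|u\|_1/d$, which is \eqref{phi2}.

For $\xi\in\Delta_\zeta$, \eqref{whit} gives $|\xi^*|^2-1\geq d$ and $|\xi^*-\zeta|\leq2d$. Since $|\Delta_\zeta|\geq d$, Lemma \ref{CR}$(i)$ yields
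\begin{equation}\label{lower}
4\operatorname{Re}H(\zeta)\geq\frac1d\int_{\Delta_\zeta}u(\xi)|d\xi|\geq\inf_{\Delta_\zeta}v+2w(\zeta).
\end{equation}

By the definition of $w$ and Lemma \ref{CR}$(iii)$, the integral of $u$ over $\T\cap B(\zeta,r)$ is at most $r\,(w(\zeta)^2+c\,w(\zeta))$ for all $r\geq d$. So, by \eqref{pole} and \eqref{dyadic},
$$|D^kH(\zeta)|\leq c_k\int_\T\frac{u(\xi)|d\xi|}{(d+|\xi-\zeta|)^{k+1}}\leq c_k\,d^{-k}\big(1+w(\zeta)\big)^2,\qquad k\geq1.$$
The chain rule and \eqref{lower} now give, for all $k\geq0$,
$$|D^k\Phi(\zeta)|\leq c_k\,d^{-k}\big(1+w(\zeta)\big)^{2k}\exp\big(-2w(\zeta)-\inf_{\Delta_\zeta}v\big).$$
Since $(1+w)^{2k}e^{-w}\leq c_k$ and $w\geq\sqrt{M_\mu}$, this proves \eqref{phi1}. \qed

\end{document}
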